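\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sR}{\mathsf R}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\tu}{\tilde u}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[1]

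\title{Endpoint Compactness and Global Weak Solutions for Infinitely
Extensible Polymer Chains without Centre-of-Mass Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct global finite-energy weak solutions of the incompressible
Navier--Stokes--Fokker--Planck system for bead--spring chains with
infinitely extensible springs, full drag, and no centre-of-mass diffusion.
The domain is bounded and Lipschitz, and the data need only have finite
free energy. The spring potential may grow as slowly as $|q|^2\log|q|$ in
2D and as $|q|^3$ in 3D. For these springs the energy does not bound the
elastic stress in $L^2$, and at the two endpoints the energy flux may
concentrate. We remove this concentration by a scale-independent
integrable majorant. The result is an energy inequality along almost every
particle path, which forces strong $L^1$ convergence of the approximate
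stresses.
\end{abstract}

\section{Introduction}\label{sec:intro}

For flexible polymers without centre-of-mass diffusion, large-data weak
solutions are known when the springs have a maximal length. For springs
that can be stretched without bound, existence has remained open. We prove
it for a class of superquadratic springs, which in 2D comes within one
logarithm of Hooke's law. The system is
\begin{align}
 \partial_tu+\dv(u\otimes u)+\nabla p&=\nu\Delta u+\dv\tau,
   \qquad \dv u=0,\label{eq:NS}\\
 \partial_t\psi+u\cdot\nabla_x\psi+\dv_q(\nabla u\,q\,\psi)
   &=\dv_q\bigl(\sR(\nabla_q\psi+\psi\nabla U)\bigr),\label{eq:FP}\\
 \tau&=\int_{\R^N}\Sigma(q)\psi\,dq,\qquad
 \Sigma(q)=\sum_{i=1}^K\nabla_{q_i}U\otimes q_i,\label{eq:Kramers}
\end{align}
in a bounded Lipschitz domain $\Omega\subset\R^d$, $d\in\{2,3\}$, with
$u|_{\partial\Omega}=0$ and $\nu>0$. A chain has $K\ge1$ springs and
configuration $q=(q_1,\dots,q_K)\in\R^N$, $N=Kd$. The Rouse matrix $\sR$
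is any constant symmetric positive definite $N\times N$ matrix. We write
$(\nabla u)_{\alpha\beta}=\partial_\beta u_\alpha$ and
$Bq=(Bq_1,\dots,Bq_K)$, so that $Bq\cdot\nabla U=B:\Sigma(q)$. The
isotropic part of the Kramers stress is included in $p$.

Let $w(s)=s^m\log^\kappa(1+s)$, with $m\ge2$ and $\kappa\ge0$. We assume
that $U\in C^2(\R^N)$, $U\ge1$, and that, with $s=1+|q|$,
\begin{equation}\label{eq:U}
 \begin{gathered}
 U+s|\nabla U|+s^2|\nabla^2U|\le C_0w(s),\\
 q\cdot\nabla U\ge C_0^{-1}w(s)-C_0,\qquad \nabla^2U\ge-C_0I.
 \end{gathered}
\end{equation}
The growth condition is
\begin{equation}\label{eq:growth}
 m>2\ \text{ or }\ \kappa\ge1\quad\text{if }d=2,
 \qquad\qquad m\ge3\quad\text{if }d=3.
\end{equation}
In both dimensions this allows the quartic spring, and every convex spring
potential that is a polynomial in $|q_i|^2$ of degree at least two with
positive leading coefficient. The endpoint examples are
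$1+\sum|q_i|^2\log(2+|q_i|^2)$ in 2D and $\sum(1+|q_i|^2)^{3/2}$ in 3D.
Hooke's law itself is not covered, nor is the range $m<3$ in 3D.

Let $\mathcal V$ be the space of solenoidal fields in
$C_c^\infty(\Omega;\R^d)$, and let $L^2_\sigma$ and $H^k_\sigma$ be its
closures in $L^2$ and $H^k$. The initial data satisfy
\begin{equation}\label{eq:data}
 u_0\in L^2_\sigma,\quad \psi_0\ge0,\quad
 \int_{\R^N}\psi_0\,dq=1\ \text{a.e.},\quad
 \int_\Omega\!\int_{\R^N}(U+|\log\psi_0|)\psi_0<\infty.
\end{equation}
The last condition says that $\psi_0$ has finite entropy relative to the
Maxwellian.

The difficulty is the product $\nabla u\,\psi$, in which both factors
converge only weakly. Centre-of-mass diffusion makes $\psi$ compact in
$x$. With this term, Barrett and S\"uli \cite{BS} constructed weak
solutions for chains with superquadratic, or Hookean-type, springs. For
the diffusive Hookean model see \cite{BS18,DS}. Without diffusion, E, Li
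and Zhang \cite{ELZ} obtained local solutions for infinitely extensible
dumbbells, and Lin, Liu and Zhang \cite{LLZ} obtained global solutions
near equilibrium. Lions and Masmoudi \cite{LM} treated large data for the
corotational FENE model.

The closest result is Masmoudi's existence theorem for finitely extensible
dumbbells with full drag \cite{M13}. It measures the oscillation of
$\nabla u$ by the defect of $\tau:\nabla u$, and it depends on a bound for
$\tau$ in $L^2$. The same is true of the results for macroscopic models in
\cite{M11,BLM,BLW}. The absence of this bound is the obstacle identified
for Hookean springs in \cite{M13,DS}. It is absent under \eqref{eq:U} as
well, however large $m$ is: up to logarithms, the energy gives only
$\tau\in L^{2-2/m}$. Thus $\tau:\nabla u$ need not be integrable.

We therefore work with the local balance of total energy, in which this
product cancels. What remains is the flux $\tau^{\mathsf T}u$. Condition
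\eqref{eq:growth} bounds $\tau$ in $L^2_tH^{-1}_x$, the dual of the
velocity space. At the endpoints nothing is left to spare. The flux may
then concentrate, and interpolation supplies no small factor.

Yu \cite{Yu} recently overcame a similar loss of smallness for the 2D
isothermal compressible Navier--Stokes equations. On the set where a
truncated mean is bounded, he dominates the truncation source by one
integrable function and removes it by dominated convergence. This gives a
balance law for the mean before any strong convergence is known, and that
law is then used to show that a centered variance vanishes. We take this
strategy from \cite{Yu}. Here a filter around a particle path replaces the
truncation, and the variance is that of the history of the velocity
gradient along the path.

We fix the solution concept before stating the results. Write
$Q_T=(0,T)\times\Omega$ and, for a probability density $\psi$ on $\R^N$,
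\[
 \mathcal G(\psi)=\int(U+\log\psi)\psi\,dq,\qquad
 \mathcal I(\psi)=\int\bigl|\sR^{1/2}(\nabla_q\log\psi+\nabla U)\bigr|^2\psi\,dq.
\]

\begin{definition}[Finite-energy weak solution]\label{def:solution}
A pair $(u,\psi)$ is a \emph{finite-energy weak solution} on $(0,T)$ with
data $(u_0,\psi_0)$ if it has the following properties, with $\tau$ given
by \eqref{eq:Kramers}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{Regularity.} We have
$u\in C_{\mathrm{weak}}([0,T];L^2_\sigma)\cap L^2(0,T;H^1_\sigma)$,
$\psi\ge0$, $\int\psi\,dq=1$ a.e., and
$(U+|\log\psi|)\psi\in L^\infty(0,T;L^1(\Omega\times\R^N))$.
\item \emph{Momentum equation.} For solenoidal
$\varphi\in C_c^\infty([0,T)\times\Omega;\R^d)$,
\begin{equation}\label{weak:NS}
 \int_{Q_T}\bigl[u\cdot\partial_t\varphi
 +(u\otimes u-\nu\nabla u-\tau):\nabla\varphi\bigr]
 +\int_\Omega u_0\cdot\varphi(0)=0.
\end{equation}
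\item \emph{Fokker--Planck equation.} For
$\phi\in C_c^\infty([0,T)\times\R^d\times\R^N)$,
\begin{equation}\label{weak:FP}
 \int_{Q_T}\!\int\psi\bigl[\partial_t\phi+u\cdot\nabla_x\phi
 +(\nabla u\,q-\sR\nabla U)\cdot\nabla_q\phi+\sR:\nabla_q^2\phi\bigr]
 +\int_\Omega\!\int\psi_0\phi(0)=0.
\end{equation}
\item \emph{Free-energy inequality.} For almost every $t\in(0,T)$,
\begin{equation}\label{eq:free}
 \int_\Omega\Bigl[\tfrac12|u|^2+\mathcal G(\psi)\Bigr](t)
 +\int_0^t\!\!\int_\Omega\bigl[\nu|\nabla u|^2+\mathcal I(\psi)\bigr]
 \le\int_\Omega\Bigl[\tfrac12|u_0|^2+\mathcal G(\psi_0)\Bigr].
\end{equation}
\end{enumerate}
The solution is \emph{global} if this holds for every $T<\infty$.
\end{definition}

Our approximation adds $\delta(-\Delta)^3u$ to the left side of
\eqref{eq:NS} and leaves \eqref{eq:FP} unchanged. It is specified in
Proposition~\ref{app:fixed}.

\begin{maintheorem}[Endpoint sequential stability]\label{thm:stability}
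Assume \eqref{eq:U}--\eqref{eq:data}. Let $\delta_n\downarrow0$, and let
$u_n$ be regularized solutions on $(0,T)$ with $\delta=\delta_n$ and
stresses $\tau_n$. Along a subsequence,
\[
 u_n\to u\ \text{in }L^2(Q_T),\qquad
 u_n\rightharpoonup u\ \text{in }L^2(0,T;H^1_\sigma),\qquad
 \tau_n\to\tau\ \text{in }L^1(Q_T),
\]
where $(u,\psi)$ is a finite-energy weak solution with stress $\tau$.
Along almost every particle path of $u$, the density $\psi$ is the law of
the process \eqref{app:SDE} driven by $\nabla u$.
\end{maintheorem}

\begin{maintheorem}[Global finite-energy existence]\label{thm:main}
Assume \eqref{eq:U} and \eqref{eq:growth}. For all data satisfying
\eqref{eq:data}, the system \eqref{eq:NS}--\eqref{eq:Kramers} has a global
finite-energy weak solution.
\end{maintheorem}

The central estimate is the following. Let $\mu$ be a weak limit of the
dissipation densities. The defect of the energy flux is a measure
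$\theta\mu$. Filtering at scale $\eps$ turns it into a source with
coefficient $|\theta|/\eps$. Where the mean energy on a ball of radius
$\eps$ is at most $M^2$, we show that $|\theta|\le CM\eps$. The source is
therefore controlled by
\begin{equation}\label{intro:majorant}
 \int\frac{|\theta|}{\eps}\,\mathbf1_{\{|\theta|\le CM\eps\}}\,d\mu.
\end{equation}
The integrand is at most $CM$ for every $\eps$. It also tends to zero at
every point, because $\theta$ does not depend on $\eps$. Hence
\eqref{intro:majorant} tends to zero, although $\theta$ need not vanish.

We obtain, along almost every path,
\begin{equation}\label{intro:path}
 \E\int_0^t\bigl[\nu|B-A|^2+(B-A):(\tau[B]-\tau[A])\bigr]\,ds\le0.
\end{equation}
Here $B$ is the random history of the velocity gradient described by a
Young measure, $A=\E B$, and $\tau[B]$ is the stress that the history $B$
produces. On a short interval, a weighted version of the integral is
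positive for every $B\ne A$. For moderate $B-A$ this follows from
causality, and for large $B-A$ from the fact that the springs can release
only the energy they have stored. Thus $B=A$ almost surely.

Several tools have earlier sources. The stochastic description of the
chains is classical \cite{Ott}. The local pressure is a variant of Wolf's
\cite{Wolf}. Iterating local energies over scales goes back to \cite{CKN},
and following particle paths while doing so to \cite{Vas}. The bound on
$\theta$ is of concentration--compactness type \cite{Lions}.

Section~\ref{sec:approx} introduces the approximation, and
Section~\ref{sec:limit} the limit flow and the Young measure.
Section~\ref{sec:local} derives the filtered energy identity.
Section~\ref{sec:endpoint} controls the flux defect, and
Section~\ref{sec:closure} proves \eqref{intro:path} and the strong
convergence. The theorems are proved in Section~\ref{sec:existence}. Two
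standard arguments are placed in Appendix~\ref{appendix}.

Throughout, we set
\[
 \Phi(e)=e\log(1+e)\quad\text{if }d=2,\qquad
 \Phi(e)=e^{4/3}\quad\text{if }d=3.
\]
Velocities are extended by zero outside $\Omega$. For a flow $X$, the
symbol $h\circ X$ denotes $(t,a)\mapsto h(t,X(t,a))$. Constants may depend
on $T$, on the data and on a fixed localization, but not on $n$ or on the
filter scale unless this is indicated.

\section{Approximation and uniform estimates}\label{sec:approx}

We first describe the polymer carried by one fluid particle. We then
couple it to a regularized fluid and record the inequality that determines
\eqref{eq:growth}.

\subsection{The response of one particle}

Let $\cH$ be the space of traceless $d\times d$ matrix functions in
$L^2(0,T)$. Put $e_0(a)=\int U\psi_0(a,q)\,dq$, so that
$e_0\in L^1(\Omega)$. Let $Z=\sqrt{2\sR}\,W$, where $W$ is a Brownian
motion in $\R^N$. For a label $a$ with $e_0(a)<\infty$ and for $B\in\cH$,
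consider
\begin{equation}\label{app:SDE}
 \sQ(t)=\sQ(0)+\int_0^t\bigl(B\sQ-\sR\nabla U(\sQ)\bigr)\,ds+Z(t),
\end{equation}
where $\sQ(0)$ has density $\psi_0(a,\cdot)$ and is independent of $Z$.
With $\mathbf E$ denoting expectation for this process, define
\[
 e_a[B]=\mathbf EU(\sQ),\quad \tau_a[B]=\mathbf E\Sigma(\sQ),\quad
 D_a[B]=\mathbf E\bigl(\nabla U\cdot\sR\nabla U-\sR:\nabla^2U\bigr)(\sQ).
\]

\begin{lemma}[Properties of the response]\label{app:response}
Equation \eqref{app:SDE} has a unique solution. There is a constant $C_1$
such that the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The functions $e_a[B]$ and $\tau_a[B]$ are continuous, $D_a[B]$ is
integrable, and
\[
 e_a[B](t)+\int_0^tD_a[B]=e_0(a)+\int_0^tB:\tau_a[B].
\]
\item $e_a[B]\ge1$, $|\tau_a[B]|\le C_1e_a[B]$ and
$\Phi(e_a[B])\le C_1(D_a[B]+C_1)$.
\item If $B$ and $B'$ have norm at most $\Lambda$ in $L^2(0,t)$, then
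$e_a[B](t)\le C_\Lambda e_0(a)$ and
\[
 |\tau_a[B]-\tau_a[B']|(t)+|e_a[B]-e_a[B']|(t)
 \le C_\Lambda e_0(a)\int_0^t|B-B'|.
\]
\item If $B_j\rightharpoonup B$ in $\cH$, then $e_a[B_j]\to e_a[B]$ and
$\tau_a[B_j]\to\tau_a[B]$ uniformly, and
$\int\chi D_a[B_j]\to\int\chi D_a[B]$ for every $\chi\in C([0,T])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=1+|q|$. The lower bound for $q\cdot\nabla U$ gives $w(s)\le CU$,
by integration along rays, and also $w(s)^2/s^2\le C(1+|\nabla U|^2)$.
Condition \eqref{eq:growth} gives $\Phi(U)\le Cw(s)^2/s^2$. Since
$|\nabla^2U|\le C_0w(s)/s^2$ and $w(s)\to\infty$, we obtain
\[
 |\Sigma|\le CU,\qquad
 \Phi(U)\le C\bigl(C+\nabla U\cdot\sR\nabla U-\sR:\nabla^2U\bigr).
\]
Jensen's inequality then yields (b).

The function $Y=\sQ-Z$ solves an ordinary differential equation. From
$\nabla^2U\ge-C_0I$ we get
\[
 \frac{d}{dt}\bigl(Y\cdot\sR^{-1}Y\bigr)
 \le C(1+|B|)|Y|^2+C|Y|\bigl(|B||Z|+|\nabla U(Z)|\bigr).
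\]
The solution is therefore global. The same computation applies to the
difference of two solutions with the same $\sQ(0)$ and $Z$. Under the
hypothesis of (c), Gronwall's lemma gives
\[
 \sup_{[0,t]}(1+|\sQ|)\le C_\Lambda\Xi,\qquad
 |\sQ-\sQ'|(t)\le C_\Lambda\Xi\int_0^t|B-B'|,
\]
where $\Xi=1+|\sQ(0)|+\sup_{[0,T]}(|Z|+|\nabla U(Z)|)$. Since $w$ is
doubling, $\mathbf Ew(\Xi)\le Ce_0(a)$. Moreover,
$|\nabla U|+|\nabla\Sigma|\le Cw(s)/s$, and $w(s)/s$ is increasing. This
proves (c).

It\^o's formula for $U(\sQ)$ gives (a). The stochastic integral is a
martingale, because $\sup_t|\nabla U(\sQ)|$ is integrable.

For (d), the paths $Y_j$ are bounded and equicontinuous, and every uniform
limit solves the equation with coefficient $B$. Hence $\sQ_j\to\sQ$
uniformly, almost surely. Dominated convergence, with majorant $Cw(\Xi)$,
gives the first two assertions. By (a),
$\int_0^tD_a[B_j]\to\int_0^tD_a[B]$ for every $t$. Since $D_a+C_1\ge0$,
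the last assertion follows.
\end{proof}

\subsection{A regularized solution}

Let $\mathcal X$ be the closure of $\mathcal V$ in $C^1(\R^d)$. A field
$v\in L^2(0,T;\mathcal X)$ has a classical measure-preserving flow $X_v$
on $\Omega$. Put $A_v=\nabla v\circ X_v$ and define $\tau^v$ by
\[
 \tau^v(t,X_v(t,a))=\tau_a[A_v(\cdot,a)](t).
\]
Define $e^v$ and $D^v$ in the same way. Multiplying
Lemma~\ref{app:response}(a) by $\phi\circ X_v$ and integrating over the
labels gives
\begin{equation}\label{app:polymer}
 \frac{d}{dt}\int_\Omega e^v\phi
 =\int_\Omega e^v(\partial_t\phi+v\cdot\nabla\phi)
  +\int_\Omega(\tau^v:\nabla v-D^v)\phi
\end{equation}
for $\phi\in H^1(0,T;C^1(\overline\Omega))$.

\begin{proposition}[Fixed regularization]\label{app:fixed}
For each $\delta>0$ there is $u\in L^2(0,T;H^3_\sigma)$, with
$\partial_tu\in L^2(0,T;(H^3_\sigma)')$ and $u(0)=u_0$, such that
\begin{equation}\label{app:momentum}
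 \langle\partial_tu,\varphi\rangle
 +\int_\Omega(\nu\nabla u+\tau^u-u\otimes u):\nabla\varphi
 +\delta\int_\Omega\nabla^3u:\nabla^3\varphi=0
\end{equation}
for all $\varphi\in H^3_\sigma$. Every such solution satisfies
\begin{equation}\label{app:energy}
 \int_\Omega\Bigl[\tfrac12|u|^2+e^u\Bigr](t)
 +\int_0^t\!\!\int_\Omega\bigl[\nu|\nabla u|^2+\delta|\nabla^3u|^2+D^u\bigr]
 =E_0:=\int_\Omega\Bigl[\tfrac12|u_0|^2+e_0\Bigr].
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{appendix:fixed}. From now on $u_n$ is such a
solution with $\delta=\delta_n\downarrow0$, and $X_n,A_n,\tau_n,e_n,D_n$
are the associated objects. By \eqref{app:energy} and
Lemma~\ref{app:response}(b),
\begin{equation}\label{app:uniform}
 \sup_t\int_\Omega(|u_n|^2+e_n)
 +\int_{Q_T}\bigl(|\nabla u_n|^2+\delta_n|\nabla^3u_n|^2+|D_n|+\Phi(e_n)\bigr)\le C.
\end{equation}

\subsection{The endpoint trace inequality}

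For a ball $O$ of radius $r$, let $[h]_O$ be the mean of $h$ over $O$, and
put $\|h\|_O^2=[\,|h|^2+r^2|\nabla h|^2]_O$.

\begin{lemma}[Trace inequality]\label{app:trace}
If $e\ge1$ and $h\in H^1(O)$, then
\begin{equation}\label{app:trace1}
 [\,e|h|\,]_O\le C[e]_O^{1/d}[\Phi(e)]_O^{1/2}\|h\|_O.
\end{equation}
Equivalently,
\begin{equation}\label{app:trace2}
 \int_Oe|h|\le C\Bigl(\int_Oe\Bigr)^{1/d}\Bigl(\int_O\Phi(e)\Bigr)^{1/2}
 \Bigl(\int_O|\nabla h|^2+r^{-2}|h|^2\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. For $d=3$, use
$\|e\|_{6/5}\le\|e\|_1^{1/3}\|e\|_{4/3}^{2/3}$ and $H^1\subset L^6$. For
$d=2$, Trudinger's inequality and the bound
$e\alpha\le\Phi(e)+\exp\alpha$ give
$\int eh^2\le C\|h\|_O^2\int\Phi(e)$. Now apply Cauchy--Schwarz.
\end{proof}

Take a ball containing $\Omega$ and extend $e_n$ by one. It follows that
$e_n$ and $\tau_n$ are bounded in $L^2(0,T;H^{-1}(\Omega))$.

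\section{Velocity compactness and the distributional limit}\label{sec:limit}

In this section we pass to the limit in the momentum equation and express
the limit stress as an average over histories.

\subsection{Weak limits and the limit flow}

By \eqref{app:momentum} and \eqref{app:uniform}, $\partial_tu_n$ is
bounded in $L^2(0,T;(H^3_\sigma)')$. Also, $u_n$ is bounded in
$L^{10/3}(Q_T)$, and $e_n,\tau_n$ are uniformly integrable. The
Aubin--Lions lemma gives a subsequence with
\begin{equation}\label{lim:weak}
 \begin{gathered}
 u_n\to u\ \text{in }L^3(Q_T)\cap L^4(0,T;L^2),\qquad
 u_n\rightharpoonup u\ \text{in }L^2(0,T;H^1_\sigma),\\
 (e_n,\tau_n)\rightharpoonup(\bar e,\tau)\ \text{in }L^1(Q_T)
 \text{ and in }L^2(0,T;H^{-1}).
 \end{gathered}
\end{equation}
The limit satisfies \eqref{weak:NS} and
$u\in C_{\mathrm{weak}}([0,T];L^2_\sigma)$. By convexity, $\bar e\ge1$,
$|\tau|\le C_1\bar e$, $\bar e\in L^\infty_tL^1_x$ and
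$\Phi(\bar e)\in L^1(Q_T)$.

We use the following facts from the DiPerna--Lions theory \cite{DL}. A
compactly supported solenoidal field $u\in L^1(0,T;W^{1,1}(\R^d))$ has a
unique flow $X$, with $\partial_tX=u\circ X$ for almost every label. Each
$X(t,\cdot)$ preserves Lebesgue measure and is essentially invertible. If
solenoidal fields $u_n$ of the same class converge to $u$ in $L^1$, their
flows converge to $X$ in measure for each $t$.

In our case $\int_\Omega\int_0^T|\partial_tX_n|^2$ is bounded, so the
convergence in measure holds for the supremum over $t$. After extraction,
\begin{equation}\label{lim:flow}
 \sup_t|X_n(t,a)-X(t,a)|\to0\qquad\text{for a.e. }a\in\Omega.
\end{equation}
Almost every path belongs to $H^1(0,T)$ and stays in a compact subset of
$\Omega$. Indeed, the derivative of
$\log\operatorname{dist}(X,\partial\Omega)$ is bounded by
$(|u|/\operatorname{dist}(\cdot,\partial\Omega))\circ X$, which lies in
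$L^2(Q_T)$ by Hardy's inequality. We put $A=\nabla u\circ X$.

\subsection{The Young measure of histories}

The maps $a\mapsto A_n(\cdot,a)$ are bounded in $L^2(\Omega;\cH)$. We
apply the fundamental theorem on Young measures for the weak topology; see
\cite{Bal} and \cite[Theorem~3.2]{RS}. It gives a subsequence and a
measurable family of probability measures $\pi_a$ on $\cH$ such that
\begin{equation}\label{lim:Young}
 \liminf_n\int_\Omega F(a,A_n(\cdot,a))\,da\ge\int_\Omega\E F(a,B)\,da,
 \qquad \E:=\int_{\cH}\,\cdot\ d\pi_a(B).
\end{equation}
This holds for every jointly measurable $F$ that is sequentially weakly
lower semicontinuous in $B$ and for which the negative parts of
$F(a,A_n)$ are uniformly integrable. If $F$ is sequentially weakly
continuous and $F(a,A_n)$ is uniformly integrable, the integrals converge
and equality holds.

\begin{proposition}[Means and centered variance]\label{lim:means}
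Almost everywhere,
\begin{equation}\label{lim:barycenter}
 A=\E B,\qquad \tau\circ X=\E\tau_a[B],\qquad \bar e\circ X=\E e_a[B].
\end{equation}
Define $V$ and $\bar D$ by $V\circ X=\E|B-A|^2$ and
$\bar D\circ X=\E D_a[B]$. Then $V,\bar D\in L^1(Q_T)$, and for every
nonnegative $\phi\in C(\overline{Q_T})$,
\begin{equation}\label{lim:lsc}
 \liminf_n\int_{Q_T}\phi\,(\nu|\nabla u_n|^2+D_n)
 \ge\int_{Q_T}\phi\,(\nu|\nabla u|^2+\nu V+\bar D).
\end{equation}
\end{proposition}

\begin{proof}
For $\phi\in C(\overline{Q_T})$ take
$F(a,B)=\int_0^T(\phi\circ X)\tau_a[B]\,dt$. This functional is
sequentially weakly continuous by Lemma~\ref{app:response}(d). Uniform
integrability of $\tau_n$ and \eqref{lim:flow} give
\[
 \int_\Omega F(a,A_n)\,da=\int_{Q_T}(\phi\circ X)(\tau_n\circ X_n)
 =\int_{Q_T}\phi\,\tau_n+o(1).
\]
Since $X(t,\cdot)$ is essentially invertible, this identifies
$\tau\circ X$. The other two identities are proved in the same way.

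For \eqref{lim:lsc}, take
$F(a,B)=\int_0^T(\phi\circ X)(\nu|B|^2+D_a[B]+C_1)\,dt$. It is
nonnegative and sequentially weakly lower semicontinuous. Restrict the
labels to a set on which \eqref{lim:flow} is uniform. On this set,
replacing $\phi\circ X_n$ by $\phi\circ X$ costs $o(1)$, by
\eqref{app:uniform}. Apply \eqref{lim:Young}, exhaust $\Omega$ by
Egorov's theorem, and use $\E|B|^2=|A|^2+V\circ X$. The choice $\phi=1$
gives the integrability.
\end{proof}

\section{The filtered energy identity}\label{sec:local}

Fix an open set $\Omega'\Subset\Omega$ and a cutoff
$\zeta\in C_c^\infty(\Omega)$, $0\le\zeta\le1$, equal to one near
$\overline{\Omega'}$. Let $\Delta^{-1}$ be the Newtonian potential on
$\R^d$, and put $\cR=\nabla^2\Delta^{-1}$.

\subsection{A local pressure}

\begin{lemma}[Local momentum equation]\label{loc:pressure}
There are fields $b_n,f_n$ such that $\tu_n=u_n+b_n$ is solenoidal and
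satisfies, on $(0,T)\times\Omega'$,
\begin{equation}\label{loc:momentum}
 \partial_t\tu_n+u_n\cdot\nabla\tu_n
 +\nabla\bigl(\cR:(\zeta\tau_n)+P_n\bigr)
 =\nu\Delta\tu_n+\dv\tau_n-\delta_n(-\Delta)^3\tu_n+f_n,
\end{equation}
where $P_n=-\cR:(\zeta u_n\otimes u_n)$. For every $l$, the fields $b_n$
are bounded in $L^\infty_tC^l(\overline{\Omega'})$ and converge to a field
$b$ in $L^2_tC^l(\overline{\Omega'})$. The value $\tu_n(0)$ does not depend
on $n$. The sequences $f_n$, $P_n$ and $\nabla P_n$ are bounded in $L^2$,
$L^{5/3}$ and $L^{5/4}$ of $(0,T)\times\Omega'$, respectively.
\end{lemma}

\begin{proof}
Put $(\mathcal Lv)_\alpha=\Delta^{-1}\partial_\beta
[\zeta(\partial_\beta v_\alpha-\partial_\alpha v_\beta)]$. This field is
solenoidal. The adjoint of $\mathcal L$ maps $C_c^\infty$ into
$\mathcal V$, so $\mathcal L$ can be applied to \eqref{app:momentum}.
Commuting $\zeta$ with the derivatives gives, on $\Omega'$,
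\[
 \mathcal Lv=v+\mathcal Kv\quad\text{if }\dv v=0,\qquad
 \mathcal L\dv\sigma=\dv\sigma-\nabla\cR:(\zeta\sigma)+\mathcal K'\sigma.
\]
Here $\mathcal K$ and $\mathcal K'$ involve only values on the support of
$\nabla\zeta$. Their kernels are therefore smooth, and harmonic in
$x\in\Omega'$. Equation \eqref{loc:momentum} follows with
$b_n=\mathcal Ku_n$ and
\[
 f_n=\mathcal K\bigl(\nu\Delta u_n-\delta_n(-\Delta)^3u_n\bigr)
 +\mathcal K'(\tau_n-u_n\otimes u_n)+u_n\cdot\nabla b_n.
\]
The bounds come from \eqref{app:uniform}, \eqref{lim:weak} and the
Calder\'on--Zygmund inequality. For $\nabla P_n$ we use that
$u_n\cdot\nabla u_n$ is bounded in $L^{5/4}$.
\end{proof}

After extraction, $f_n\rightharpoonup f$ and $P_n\rightharpoonup P$. Put
$\tu=u+b$. We may also assume that
\begin{equation}\label{loc:mu}
 G_n:=\Phi(e_n)+|\nabla u_n|^2+|\nabla u|^2+|\nabla\tu_n|^2+|f_n|^2
 +|\nabla P_n|^{6/5}
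\end{equation}
converges weakly-$*$ to a finite measure $\mu$ on
$[0,T]\times\overline{\Omega'}$. Note that $G_n\ge\Phi(1)>0$.

\subsection{The identity along a particle path}

Fix $\varrho\in(0,1)$. Let $S$ be the set of labels whose path
$\gamma=X(\cdot,a)$ lies in $H^1(0,T)$ and satisfies
$\overline{B_\varrho(\gamma(t))}\subset\Omega'$ for all $t$. Countably
many choices of $(\Omega',\varrho)$ cover almost every label.

For $j\ge0$ let $\eps_j=2^{-j}\varrho$ and $O_j=B_{\eps_j}(\gamma(t))$. We
abbreviate $[\,\cdot\,]_{O_j}$ and $\|\cdot\|_{O_j}$ by $[\,\cdot\,]_j$
and $\|\cdot\|_j$. Choose $0\le\eta\in C_c^\infty(B_1)$ with unit
integral, positive on $\overline{B_{1/2}}$, and set
\[
 \phi_j(t,y)=\eps_j^{-d}\eta\Bigl(\frac{y-\gamma(t)}{\eps_j}\Bigr),
 \qquad\langle h\rangle_j=\int h\phi_j\,dy.
\]
The centered velocities and the mean energy are
\[
 v_n=\tu_n-\langle\tu_n\rangle_j,\qquad z_n=u_n-\gamma'(t),\qquad
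 k_{j,n}=\bigl\langle\tfrac12|v_n|^2+e_n\bigr\rangle_j\ge1.
\]
For a scalar $s$, a matrix field $\sigma$ and vector fields $z,v,\xi$,
define the elastic flux
\[
 \cE(s,\sigma;z,v;\xi)=\int(sz-\sigma^{\mathsf T}v)\cdot\xi\,dy
 +\int\zeta\sigma:\cR(v\cdot\xi)\,dy.
\]

\begin{lemma}[Filtered energy identity]\label{loc:identity}
For $a\in S$ and almost every $t$,
\begin{equation}\label{loc:balance}
 k_{j,n}'+\langle\nu|\nabla\tu_n|^2+D_n\rangle_j
 =\cE_{j,n}+\cN_{j,n}+h_{j,n},
\end{equation}
where $\cE_{j,n}=\cE(e_n,\tau_n;z_n,v_n;\nabla\phi_j)$ and
\[
 \cN_{j,n}=\int\Bigl(\tfrac12|v_n|^2z_n+P_nv_n
 -\nu(\nabla\tu_n)^{\mathsf T}v_n\Bigr)\cdot\nabla\phi_j
 +\langle f_n\cdot v_n-\tau_n:\nabla b_n\rangle_j.
\]
For fixed $j$, the positive part of $h_{j,n}$ tends to zero in $L^1(0,T)$
as $n\to\infty$.
\end{lemma}

\begin{proof}
For fixed $n$ we have $\tu_n\in L^2_tH^3(\Omega')$ and
$\partial_t\tu_n\in L^2_tH^{-3}(\Omega')$. We may thus test
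\eqref{loc:momentum} with $\phi_jv_n$, using $\langle v_n\rangle_j=0$ and
$\partial_t\phi_j=-\gamma'\cdot\nabla\phi_j$. Add \eqref{app:polymer} with
$\phi=\phi_j$. The two stress powers combine into
$\tau_n:(\nabla u_n-\nabla\tu_n)=-\tau_n:\nabla b_n$, which gives
\eqref{loc:balance} with
\[
 h_{j,n}=-\delta_n\int\nabla^3\tu_n:\nabla^3(\phi_jv_n)
 \le C_j\delta_n\|\tu_n\|_{H^3(\Omega')}\|\tu_n\|_{H^2(\Omega')}.
\]
Interpolate $H^2$ between $H^1$ and $H^3$. By \eqref{app:uniform}, the
time integral of the right side is $O(\delta_n^{1/4})$.
\end{proof}

\subsection{The flux at one scale}

\begin{lemma}[Elastic flux]\label{loc:flux}
Let $j\ge1$ and $\dv v=0$ in $O_j$. Suppose that $e\ge1$ and
$|s|+|\sigma|\le(1+C_1)e$ on $\Omega$. Then
\[
 |\cE(s,\sigma;z,v;\nabla\phi_j)|\le CN_j(e)\,\frac{\|z\|_j+\|v\|_j}{\eps_j},
\]
where
\[
 N_j(e)=\eps_j\|e\|_{L^1(\Omega)}
 +\sum_{i=0}^{j-1}2^{i-j}[e]_i^{1/d}[\Phi(e)]_i^{1/2}.
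\]
\end{lemma}

\begin{proof}
The first integral in $\cE$ is estimated by \eqref{app:trace1} on $O_j$,
and $[\,\cdot\,]_j\le2^d[\,\cdot\,]_{j-1}$ for nonnegative functions. For
the second, put $g=v\cdot\nabla\phi_j$. The $L^2$ bound for $\cR$ gives
$\|\cR g\|_{j-1}\le C\eps_j^{-d-1}\|v\|_j$. Hence \eqref{app:trace1} also
controls the integral over $O_{j-1}$.

Since $g$ has mean zero,
$|\cR g(y)|\le C\|v\|_j|y-\gamma|^{-d-1}$ outside $O_{j-1}$. The annulus
$O_i\setminus O_{i+1}$ therefore contributes at most
$C2^{i-j}[e]_i\|v\|_j/\eps_j$. We bound $[e]_i$ by \eqref{app:trace1} with
$h=1$. The exterior of $O_0$ gives the first term of $N_j$.
\end{proof}

Let $\mathcal M$ be the spatial maximal operator, and set $k_{-1,n}=1$ and
\[
 G_{j,n}=[G_n]_j+(\mathcal M|\nabla u|)^2(t,\gamma)
 +\eps_j^{-2}|\langle u_n-u\rangle_j|^2.
\]

\begin{lemma}[Total flux]\label{loc:total}
For $j\ge1$, almost every $a\in S$ and almost every $t$,
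\begin{equation}\label{loc:bound}
 |\cE_{j,n}|+|\cN_{j,n}|
 \le C\sum_{i=0}^j2^{i-j}k_{i-1,n}^{1/2}(G_{i,n}+G_{j,n}).
\end{equation}
\end{lemma}

\begin{proof}
We have $\gamma'=u(t,\gamma)$ and
$|\langle u\rangle_j-u(t,\gamma)|\le C\eps_j\mathcal M|\nabla u|(t,\gamma)$.
Poincar\'e's inequality thus gives
$\|v_n\|_j+\|z_n\|_j\le C\eps_jG_{j,n}^{1/2}$. Since $\eta>0$ on
$\overline{B_{1/2}}$, we also have
\begin{equation}\label{loc:doubling}
 [e_n]_i\le Ck_{i-1,n},\qquad [\,|v_n|^2]_j\le Ck_{j-1,n};
\end{equation}
for $i=0$ this follows from \eqref{app:uniform}. Lemma~\ref{loc:flux} and
$k^{1/d}\le k^{1/2}$ now give the bound for $\cE_{j,n}$.

For $\cN_{j,n}$, the embedding $H^1\subset L^4$ gives
\[
 \eps_j^{-1}[\,|v_n|^2|z_n|\,]_j
 \le C\eps_j^{-1}[\,|v_n|^2]_j^{1/2}\|v_n\|_j\|z_n\|_j.
\]
We may subtract its mean from $P_n$, and $W^{1,6/5}\subset L^2$. The
pressure term is therefore at most
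$C[\,|\nabla P_n|^{6/5}]_j^{5/6}[\,|v_n|^2]_j^{1/2}$. The remaining terms
are bounded by a constant times
\[
 \eps_j^{-1}\|v_n\|_j[\,|\nabla\tu_n|^2]_j^{1/2}
 +[\,|f_n|^2]_j^{1/2}[\,|v_n|^2]_j^{1/2}+[e_n]_j.
\]
Each of these expressions is at most $Ck_{j-1,n}^{1/2}G_{j,n}$.
\end{proof}

\section{Mean energy and endpoint flux control}\label{sec:endpoint}

We first show that the mean energy is bounded near most paths, uniformly
in time and in the scale. We then identify the flux defect and remove it
on the set where this mean is bounded.

\subsection{Bounded means}

For $a\in S$ define
\[
 y_j(a)=\limsup_{n\to\infty}\ \sup_{0\le t\le T}k_{j,n}(t)^{1/2},
 \qquad y_{-1}=1.
\]
Let $\mathcal T_j(a)=\{(t,y):|y-\gamma(t)|\le\eps_j\}$ be the closed tube
around the path. Each $X(t,\cdot)$ preserves measure, so Fubini's theorem
gives
\begin{equation}\label{end:Fubini}
 \int_S\int_{\mathcal T_j(a)}g\,d\mu\,da\le C\eps_j^d\int g\,d\mu
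 \qquad\text{for Borel }g\ge0.
\end{equation}

\begin{proposition}[Scale-independent mean bound]\label{end:mean}
We have $\sup_j\int_Sy_j\,da<\infty$.
\end{proposition}

\begin{proof}
The tubes are compact, and $u_n\to u$ in $L^2$. Hence
\[
 \limsup_n\int_0^TG_{j,n}\,dt\le\Gamma_j(a):=
 C\eps_j^{-d}\mu(\mathcal T_j(a))+\int_0^T(\mathcal M|\nabla u|)^2(t,\gamma)\,dt.
\]
By \eqref{end:Fubini} and the maximal inequality,
$\int_S\Gamma_j\,da\le C$.

Integrate \eqref{loc:balance} in time, and use $D_n\ge-C_1$ and
\eqref{loc:bound}. For $j\ge1$ we find
\[
 y_j^2\le k_j(0)+C\sum_{i=0}^j2^{i-j}y_{i-1}(\Gamma_i+\Gamma_j).
\]
Here $k_j(0)=k_{j,n}(0)$ is independent of $n$, and
$\int_Sk_j(0)\,da\le C$. Taking square roots and applying Young's
inequality gives
\[
 y_j\le k_j(0)^{1/2}+\sum_{i=0}^j2^{(i-j)/2}
 \Bigl(\tfrac18y_{i-1}+C(\Gamma_i+\Gamma_j)\Bigr).
\]
The weights have sum less than four. Thus $Y_j=\int_Sy_j\,da$ satisfies
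$Y_j\le C+\frac12\max_{i<j}Y_i$. Since $y_0\le C$ by \eqref{app:uniform},
the claim follows by induction.
\end{proof}

\subsection{The flux defect}

Let $C^1_0(\Omega')$ be the closure of $C_c^\infty(\Omega';\R^d)$ in
$C^1$. For $\xi\in C([0,T];C^1_0(\Omega'))$ put
\[
 \cF_n(\xi)=\int_0^T\cE(e_n,\tau_n;u_n-u,u_n-u;\xi)\,dt.
\]
These functionals are uniformly bounded, because $e_n$ and $\tau_n$ are
bounded in $L^2_tH^{-1}_x$. After extraction, $\cF_n(\xi)\to\cF(\xi)$ for
every $\xi$.

A \emph{box} is a set $I\times O$, where $I$ is a relatively open interval
in $[0,T]$ and $O\Subset\Omega'$ is an open ball. We write
\[
 \mathfrak m(I\times O)=\limsup_n\ \sup_{t\in I}\int_Oe_n(t).
\]

\begin{proposition}[Structure of the defect]\label{end:defect}
There is a bounded Borel field $\theta$ such that
$\cF(\xi)=\int\xi\cdot\theta\,d\mu$ for all $\xi$ with compact support in
$[0,T]\times\Omega'$. Outside a fixed $\mu$-null set,
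\begin{equation}\label{end:theta}
 |\theta(t,y)|\le C\,\mathfrak m(I\times O)^{1/d}
 \qquad\text{for every box containing }(t,y).
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi$ have compact support in a box $I\times O$. Outside $O$, the
function $\cR((u_n-u)\cdot\xi)$ is bounded by $C_\xi\|u_n-u\|_{L^1}$. That
region therefore contributes $o(1)$ to $\cF_n(\xi)$. On $O$ we use
\eqref{app:trace2} and the $L^2$ bound for $\cR$. The contribution is at
most
\[
 C\int_I\Bigl(\int_Oe_n\Bigr)^{1/d}\Bigl(\int_O\Phi(e_n)\Bigr)^{1/2}
 \Bigl(\|\xi\|_\infty\|\nabla(u_n-u)\|_{L^2(O)}
 +C_{\xi,O}\|u_n-u\|_{L^2}\Bigr)dt.
\]
By \eqref{loc:mu} and the strong convergence of $u_n$,
\[
 |\cF(\xi)|\le C\|\xi\|_\infty\,\mathfrak m(I\times O)^{1/d}\,
 \mu(\overline{I\times O}).
\]
Applying this to a slightly smaller box, we may drop the closure. Thus
$\cF$ is a measure on $[0,T]\times\Omega'$, and
$|\cF|(I\times O)\le C\mathfrak m(I\times O)^{1/d}\mu(I\times O)$.

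The function $\mathfrak m$ is bounded and increases with the box. The
Besicovitch differentiation theorem, for the norm $\max\{|t|,|y|\}$, now
gives both assertions.
\end{proof}

\subsection{Endpoint removal of the defect}

The contribution of the defect to the filtered identity is bounded by
\[
 \Delta_j(a)=\int|\nabla\phi_j|\,|\theta|\,d\mu.
\]

\begin{proposition}[Endpoint flux control]\label{end:removal}
For each $M\ge1$,
\begin{equation}\label{end:limit}
 \int_{S\cap\{y_{j-2}\le M\}}\Delta_j\,da\longrightarrow0
 \qquad(j\to\infty).
\end{equation}
In particular, $\Delta_j\to0$ in measure on $S$.
\end{proposition}

\begin{proof}
Let $j\ge2$ and $y_{j-2}(a)\le M$. Every point of $\mathcal T_j(a)$ lies
in a box contained in $\mathcal T_{j-1}(a)$. By \eqref{loc:doubling}, such
a box has $\mathfrak m\le CM^2\eps_j^d$. Hence \eqref{end:theta} gives
\[
 |\theta|\le CM\eps_j\qquad\mu\text{-a.e. on }\mathcal T_j(a).
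\]
Since $|\nabla\phi_j|\le C\eps_j^{-d-1}\mathbf1_{\mathcal T_j(a)}$, it
follows from \eqref{end:Fubini} that
\[
 \int_{S\cap\{y_{j-2}\le M\}}\Delta_j\,da
 \le C\int\frac{|\theta|}{\eps_j}\mathbf1_{\{|\theta|\le CM\eps_j\}}\,d\mu.
\]
The integrand is bounded by $CM$, independently of $j$. It is zero where
$\theta=0$, and at every other point it is zero for large $j$. Dominated
convergence proves \eqref{end:limit}. Finally,
$|S\cap\{y_{j-2}>M\}|\le C/M$ by Proposition~\ref{end:mean}.
\end{proof}

\section{Pathwise energy inequality and closure}\label{sec:closure}

We now let $n\to\infty$ and then $j\to\infty$ in \eqref{loc:balance}. The
limit stress is still only an average at this stage. It is identified
afterwards.

\subsection{The inequality for the mean}

\begin{proposition}[Pathwise energy inequality]\label{close:path}
For almost every label $a$, the function $\bar e\circ X(\cdot,a)$ is
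essentially bounded, and for almost every $t$,
\begin{equation}\label{close:inequality}
 \bar e\circ X(t,a)+\int_0^t(\nu V+\bar D)\circ X\,ds
 \le e_0(a)+\int_0^tA:(\tau\circ X)\,ds.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider labels in $S$. Let $v,z,k_j,\cE_j,\cN_j$ be
defined as in Section~\ref{sec:local}, with the limit fields in place of
the approximate ones.

\smallskip
\noindent\textbf{The limit $n\to\infty$.}
Multiply \eqref{loc:balance} by a nonnegative $\chi\in C^1([0,T])$ with
$\chi(T)=0$, and integrate in time. By \eqref{lim:weak} and
Lemma~\ref{loc:pressure}, $k_{j,n}\rightharpoonup k_j$ in $L^1(0,T)$ and
$\int\chi\cN_{j,n}\to\int\chi\cN_j$. For the term containing
$|v_n|^2\gamma'$ we use the convergence in $L^4_tL^2_x$ and
$\gamma'\in L^2$.

In $\cE_{j,n}$ write
\[
 z_n=z+(u_n-u),\qquad v_n=v+(u_n-u)+r_n,
\]
where $r_n\to0$ in $L^2_tH^1(\Omega')$. The part containing $(z,v)$
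converges, by weak convergence of $(e_n,\tau_n)$ in $L^2_tH^{-1}_x$. The
part containing $r_n$ tends to zero. What remains is
$\cF_n(\chi\nabla\phi_j)$.

Since $\nabla b_n$ converges strongly, \eqref{lim:lsc} also holds with
$\tu_n,\tu$ in place of $u_n,u$. We conclude that
\begin{equation}\label{close:filtered}
 \int_0^T\bigl[-\chi'k_j+\chi\langle\nu|\nabla\tu|^2+\nu V+\bar D\rangle_j\bigr]
 \le\chi(0)k_j(0)+\int_0^T\chi(\cE_j+\cN_j)+\|\chi\|_\infty\Delta_j.
\end{equation}
Moreover, $k_j\le y_j^2$ for almost every $t$. Lebesgue differentiation
gives $\bar e\circ X\le\liminf_jy_j^2$. This bound is finite for almost
every $a$, by Proposition~\ref{end:mean} and Fatou's lemma.

\smallskip
\noindent\textbf{Pointwise limit of the flux.}
The quantities $\cE_j$ and $\cN_j$ depend only on $t$ and $x=\gamma(t)$.
We claim that, for almost every $(t,x)$,
\begin{equation}\label{close:pointwise}
 \cE_j+\cN_j\longrightarrow\Theta:=\tau:\nabla u+\nu|\nabla\tu|^2.
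\end{equation}
We work at a Lebesgue point of the fields involved at which their maximal
functions are finite. Then $\|v\|_j+\|z\|_j=O(\eps_j)$. Let $e_*$ and
$\tau_*$ be the values of $\bar e$ and $\tau$ at this point. Integration
by parts gives
\[
 \cE(e_*,\tau_*;z,v;\nabla\phi_j)
 =\tau_*:\langle\nabla\tu\rangle_j
 -\langle v\cdot\nabla(\tau_*:\cR\zeta)\rangle_j
 \longrightarrow\tau:\nabla\tu.
\]

For the centered part, fix $L\in\mathbb N$ and put
$e^L=1+L|\bar e-e_*|+L|\tau-\tau_*|$. Approximate $(e_*,\tau_*)$ by
rational values within $1/L$ and apply Lebesgue's theorem. Outside a null
set we get $\limsup_j[\Phi(e^L)]_j\le C$, with $C$ independent of $L$.
Hence $\limsup_jN_j(e^L)\le C$. Lemma~\ref{loc:flux}, applied to
$L(\bar e-e_*)$ and $L(\tau-\tau_*)$, yields
\[
 \limsup_j|\cE(\bar e-e_*,\tau-\tau_*;z,v;\nabla\phi_j)|\le C(t,x)/L.
\]
Letting $L\to\infty$, we find $\cE_j\to\tau:\nabla\tu$.

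In $\cN_j$, the cubic term and the terms with $P$ and $f$ tend to zero, by
the estimates in the proof of Lemma~\ref{loc:total}. The viscous term
equals
\[
 \nu\nabla\tu(t,x):\langle\nabla\tu\rangle_j
 +O\bigl([\,|\nabla\tu-\nabla\tu(t,x)|^2]_j^{1/2}\bigr).
\]
The last term tends to $-\tau:\nabla b$. Since
$\nabla\tu-\nabla b=\nabla u$, this proves \eqref{close:pointwise}.

\smallskip
\noindent\textbf{The limit $j\to\infty$.}
Let $G\in L^1$ be given by \eqref{loc:mu} with the limit fields, and put
$G_{(j)}=[G]_j+(\mathcal M|\nabla u|)^2(t,\gamma)$. The proof of
\eqref{loc:bound} gives $|\cE_j+\cN_j|\le CZ_jH_j$, where
\[
 Z_j=\sum_{i=0}^j2^{(i-j)/2}y_{i-1},\qquad
 H_j=\sum_{i=0}^j2^{(i-j)/2}(G_{(i)}+G_{(j)}).
\]
The $Z_j$ are bounded in $L^1(S)$. The $H_j$ are uniformly integrable on
$(0,T)\times S$, since they are averages of fixed integrable functions
composed with $X$. Also, $\Theta\circ X(\cdot,a)\in L^1(0,T)$ for almost
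every $a$, because $\bar e\circ X(\cdot,a)$ is bounded.

Apply Vitali's theorem on the labels for which $Z_j\le M$ and
$\|\Theta\circ X\|_{L^1(0,T)}\le M$, and then let $M\to\infty$. This shows
that
\[
 \int_0^T|\cE_j+\cN_j-\Theta\circ X|\,dt\longrightarrow0
 \qquad\text{in measure on }S.
\]
By Proposition~\ref{end:removal}, $\Delta_j\to0$ in measure as well.
Furthermore, $k_j(0)\to e_0$ almost everywhere, while $k_j$ and the
average on the left of \eqref{close:filtered} converge in
$L^1((0,T)\times S)$ to $\bar e\circ X$ and
$(\nu|\nabla\tu|^2+\nu V+\bar D)\circ X$.

Along one subsequence of $j$, all these limits hold for almost every
$a\in S$. We pass to the limit in \eqref{close:filtered}, and the terms
$\nu|\nabla\tu|^2$ cancel. Since $\chi$ is arbitrary,
\eqref{close:inequality} follows.
\end{proof}

\subsection{Collapse of the variance}

\begin{proposition}[Uniqueness of the history]\label{close:Dirac}
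For almost every $a$, the measure $\pi_a$ is the Dirac mass at
$A(\cdot,a)$.
\end{proposition}

\begin{proof}
Fix a label for which \eqref{lim:barycenter} and
Proposition~\ref{close:path} hold, and for which $V\circ X$ and
$\bar D\circ X$ are integrable in time. We omit $a$ from the notation. For
$B\in\cH$ put $\beta=B-A$ and
\[
 J_B(t)=\int_0^t\bigl[\nu|\beta|^2+\beta:(\tau[B]-\tau[A])\bigr]\,ds.
\]
Lemma~\ref{app:response}(a) gives
\[
 J_B(t)=e[B](t)-e_0+\int_0^t
 \bigl(\nu|\beta|^2+D[B]-A:\tau[B]-\beta:\tau[A]\bigr)\,ds.
\]
Every term on the right is $\pi_a$-integrable, with a bound that is
uniform for almost every $t$. Since $\E\beta=0$, inequality
\eqref{close:inequality} states that
\begin{equation}\label{close:J}
 \E J_B(t)\le0\qquad\text{for a.e. }t.
\end{equation}

Let $t_0$ be the largest time such that $\beta=0$ on $(0,t_0)$ almost
surely, and suppose that $t_0<T$. Choose $t_1>t_0$ satisfying
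\eqref{close:J}, so close to $t_0$ that
\[
 \chi(s)=\exp\Bigl(C_1\int_s^{t_1}|A|\Bigr)\le2\qquad\text{on }[t_0,t_1].
\]
Almost surely $J_B(t_0)=0$, and therefore
\[
 \mathcal J_B:=\int_{t_0}^{t_1}\chi J_B'\,ds
 =J_B(t_1)+\int_{t_0}^{t_1}(-\chi')J_B\,ds.
\]
Thus $\E\mathcal J_B\le0$. We bound $\mathcal J_B$ from below in terms of
$\ell=\|\beta\|_{L^2(t_0,t_1)}$.

\smallskip
\noindent\textbf{Large fluctuations.}
By Lemma~\ref{app:response}(c), $e[B](t_0)=e[A](t_0)$. Parts (a) and (b)
of that lemma, together with $-\chi'=C_1|A|\chi$, give
\begin{align*}
 \int_{t_0}^{t_1}\chi\,\beta:\tau[B]
 &=e[B](t_1)-\chi(t_0)e[A](t_0)
 +\int_{t_0}^{t_1}\chi\bigl(C_1|A|e[B]-A:\tau[B]+D[B]\bigr)\\
 &\ge-2\sup_te[A]-2C_1T.
\end{align*}
Since $\tau[A]$ is bounded, $\mathcal J_B\ge\nu\ell^2-C_a(1+\ell)$, where
$C_a$ depends neither on $B$ nor on $t_1$. Hence there is $\Lambda$,
independent of $t_1$, such that $\mathcal J_B\ge\nu\ell^2/2$ whenever
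$\ell\ge\Lambda$.

\smallskip
\noindent\textbf{Moderate fluctuations.}
If $\ell\le\Lambda$, then $\|B\|_{L^2(0,t_1)}\le\|A\|_{\cH}+\Lambda$.
Lemma~\ref{app:response}(c) gives
$|\tau[B]-\tau[A]|(s)\le L_a\int_{t_0}^s|\beta|$, with $L_a$ independent
of $B$ and $t_1$. Consequently,
\[
 \mathcal J_B\ge\nu\ell^2-2L_a(t_1-t_0)\ell^2.
\]

Take $t_1-t_0\le\nu/(4L_a)$. Then $\mathcal J_B\ge\nu\ell^2/2$ in both
cases. Since $\E\mathcal J_B\le0$, we get $\ell=0$ almost surely, contrary
to the choice of $t_0$.
\end{proof}

\section{Energy admissibility and global existence}\label{sec:existence}

It remains to construct $\psi$ and to recover the entropy part of
\eqref{eq:free}. The latter is a property of the linear Fokker--Planck
equation on each path.

\begin{lemma}[Entropy along a path]\label{exist:entropy}
Suppose that $(U+|\log\psi_0|)\psi_0(a,\cdot)$ is integrable and that
$B\in\cH$. Then the law of $\sQ(t)$ has a density $\psi^a(t)$, and for
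every $t$,
\[
 \int\psi^a\log\psi^a(t)\,dq+\int_0^t\mathcal I(\psi^a)
 \le\int\psi_0\log\psi_0(a,\cdot)\,dq+\int_0^tD_a[B].
\]
\end{lemma}

The proof is in Appendix~\ref{appendix:entropy}.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By Proposition~\ref{close:Dirac},
\[
 \tau\circ X=\tau_a[A],\qquad \bar e\circ X=e_a[A],\qquad
 \bar D\circ X=D_a[A].
\]
Apply \eqref{lim:Young} to the weakly continuous functional
$F(a,B)=\int_0^T|\tau_a[B]-\tau_a[A]|\,dt$. It gives
$\tau_n\circ X_n\to\tau\circ X$ in $L^1$. We also have
$\tau\circ X_n\to\tau\circ X$ in $L^1$, by \eqref{lim:flow} and the
density of continuous functions. Since $X_n$ preserves measure,
$\tau_n\to\tau$ in $L^1(Q_T)$.

Define $\psi(t,X(t,a),\cdot)=\psi^a(t)$, with $B=A(\cdot,a)$ in
Lemma~\ref{exist:entropy}. Then $\tau=\int\Sigma\psi\,dq$ and
$\bar e=\int U\psi\,dq$. Equation \eqref{weak:NS} was obtained in
Section~\ref{sec:limit}. To get \eqref{weak:FP}, apply It\^o's formula to
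$\phi(t,X(t,a),\sQ(t))$, take expectations, and integrate over $a$.

Next, integrate \eqref{app:energy} against a nonnegative function of time,
and use \eqref{lim:weak} and \eqref{lim:lsc}. For almost every $t$,
\[
 \int_\Omega\Bigl[\tfrac12|u|^2+\bar e\Bigr](t)
 +\int_0^t\!\!\int_\Omega(\nu|\nabla u|^2+\bar D)\le E_0.
\]
Add to this the inequality of Lemma~\ref{exist:entropy}, integrated over
the labels. The terms with $\bar D$ cancel, which leaves \eqref{eq:free}.
Finally, $\int\psi(\log\psi)_-\,dq\le C\int U\psi\,dq$, so the bound in
Definition~\ref{def:solution}(i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_n$ be a solution from Proposition~\ref{app:fixed} on $(0,n)$, with
$\delta=1/n$. The response is causal, so the restriction of $u_n$ to a
shorter interval is again a regularized solution. Apply
Theorem~\ref{thm:stability} for $T=1,2,\dots$ and take a diagonal
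subsequence. This gives one limit velocity on $(0,\infty)$. The density
$\psi$ is determined by $u$ and $\psi_0$ through \eqref{app:SDE}, so its
definitions on different intervals agree.
\end{proof}

\appendix
\section{Approximation details and the entropy estimate}\label{appendix}

\subsection{The regularized problem}\label{appendix:fixed}

\begin{proof}[Proof of Proposition~\ref{app:fixed}]
Let $\mathcal Y=L^2(0,T;\mathcal X)\cap L^4(0,T;L^2)$. For
$v\in\mathcal Y$, let $u=\mathcal Sv$ solve the linear problem
\[
 \langle\partial_tu,\varphi\rangle
 +\int_\Omega(\nu\nabla u:\nabla\varphi+\delta\nabla^3u:\nabla^3\varphi)
 =\int_\Omega(v\otimes v-\tau^v):\nabla\varphi,\qquad u(0)=u_0.
\]
By Lemma~\ref{app:response}(b) and (c), $\tau^v$ is bounded in
$L^\infty_tL^1_x$ on bounded subsets of $\mathcal Y$. Since
$H^3_\sigma\subset C^{1,1/2}$, the right side is then bounded in
$L^2(0,T;(H^3_\sigma)')$. Hence $\mathcal Sv$ is bounded in
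$L^2_tH^3_\sigma\cap H^1_t(H^3_\sigma)'$, which embeds compactly in
$\mathcal Y$.

If $v_j\to v$ in $\mathcal Y$, the flows converge uniformly, and
$A_{v_j}(\cdot,a)\to A_v(\cdot,a)$ in $\cH$ with bounds uniform in $a$. We
have
\[
 \int_\Omega\tau^v:\nabla\varphi\,dx
 =\int_\Omega\tau_a[A_v]:\nabla\varphi(X_v)\,da.
\]
Lemma~\ref{app:response}(c) and dominated convergence thus show that the
right sides converge in $L^2(0,T;(H^3_\sigma)')$. So $\mathcal S$ is
continuous and compact.

Suppose that $u=\lambda\mathcal Su$ with $0\le\lambda\le1$. Test with $u$,
and add $\lambda$ times \eqref{app:polymer} with $\phi=1$. This gives
\[
 \int_\Omega\Bigl[\tfrac12|u|^2+\lambda e^u\Bigr](t)
 +\int_0^t\!\!\int_\Omega\bigl[\nu|\nabla u|^2+\delta|\nabla^3u|^2+\lambda D^u\bigr]
 =\int_\Omega\Bigl[\tfrac{\lambda^2}2|u_0|^2+\lambda e_0\Bigr].
\]
Since $D^u\ge-C_1$, all such $u$ lie in a bounded subset of $\mathcal Y$.
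Schaefer's theorem gives a fixed point. The case $\lambda=1$ of the last
identity is \eqref{app:energy}.
\end{proof}

\subsection{The entropy inequality}\label{appendix:entropy}

\begin{proof}[Proof of Lemma~\ref{exist:entropy}]
The argument is standard; compare \cite[Section~7.4]{BKRS}. Write $\psi$
for the law of $\sQ$, and let $c=Bq-\sR\nabla U$ be the drift. By
Lemma~\ref{app:response}, $\psi$ has bounded second moments and
$\int_0^T\!\int|c|^2\,d\psi\,dt<\infty$. Put
\[
 \mathsf H(\psi)=\int\psi\log\psi,\qquad
 \mathsf I(\psi)=\int\frac{\nabla\psi\cdot\sR\nabla\psi}{\psi}.
\]

Let the subscript $h$ denote convolution in $q$ with a Gaussian of
variance $h$. Then $\partial_t\psi_h+\dv(c\psi)_h=\sR:\nabla^2\psi_h$. The
moment bound gives $|\nabla\log\psi_h|\le C_h(1+|q|)$
\cite[Proposition~2]{PW}, and hence $|\log\psi_h|\le C_h(1+|q|^2)$.
Multiply the equation by $1+\log\psi_h$ and by a cutoff in $q$, and let
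the cutoff tend to one. We obtain
\[
 \mathsf H(\psi_h(t))+\int_0^t\mathsf I(\psi_h)
 =\mathsf H(\psi_h(0))
 +\int_0^t\!\!\int\frac{(c\psi)_h}{\sqrt{\psi_h}}\cdot
 \frac{\nabla\psi_h}{\sqrt{\psi_h}}.
\]

By Jensen's inequality, $\mathsf H(\psi_h(0))\le\mathsf H(\psi(0))$ and
$\int|(c\psi)_h|^2/\psi_h\le\int|c|^2\,d\psi$. Hence
$\mathsf H(\psi_h(t))$ and $\int_0^t\mathsf I(\psi_h)$ are bounded as
$h\to0$, and $\psi(t)$ has a density. In the last integral, the second
factor converges weakly in $L^2$ to $\nabla\psi/\sqrt\psi$. The first
converges strongly to $c\sqrt\psi$, by weak convergence and the norm
bound. Since $B$ is traceless, lower semicontinuity gives
\[
 \mathsf H(\psi(t))+\int_0^t\mathsf I(\psi)
 \le\mathsf H(\psi(0))+\int_0^t\!\!\int c\cdot\nabla\psi
 =\mathsf H(\psi(0))+\int_0^t\!\!\int\psi\,\sR:\nabla^2U.
\]
Expanding the square in $\mathcal I$ and integrating by parts, we have
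$\mathcal I(\psi)=\mathsf I(\psi)+D_a[B]-\int\psi\,\sR:\nabla^2U$. This
proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal} E. J. Balder, A general approach to lower semicontinuity and
lower closure in optimal control theory, \emph{SIAM J. Control Optim.} 22
(1984), 570--598.

\bibitem{BS} J. W. Barrett and E. S\"uli, Existence and equilibration of
global weak solutions to Hookean-type bead-spring chain models for dilute
polymers, arXiv:1008.3052.

\bibitem{BS18} J. W. Barrett and E. S\"uli, Existence of global weak
solutions to the kinetic Hookean dumbbell model for incompressible dilute
polymeric fluids, \emph{Nonlinear Anal. Real World Appl.} 39 (2018),
362--395.

\bibitem{BKRS} V. I. Bogachev, N. V. Krylov, M. R\"ockner and S. V.
Shaposhnikov, \emph{Fokker--Planck--Kolmogorov Equations}, American
Mathematical Society, 2015.

\bibitem{BLM} M. Bul\'{\i}\v{c}ek, T. Los and J. M\'alek, On
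three-dimensional flows of viscoelastic fluids of Giesekus type,
arXiv:2403.17348.

\bibitem{BLW} M. Bul\'{\i}\v{c}ek, T. Los and J. Wo\'znicki, On
three-dimensional flows of thermo-viscoelastic fluids of Giesekus type,
arXiv:2604.27978.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity
of suitable weak solutions of the Navier--Stokes equations, \emph{Comm.
Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{DS} T. D\k{e}biec and E. S\"uli, On a class of generalised
solutions to the kinetic Hookean dumbbell model for incompressible dilute
polymeric fluids: existence and macroscopic closure, arXiv:2306.16901.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential
equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98
(1989), 511--547.

\bibitem{ELZ} W. E, T. Li and P. Zhang, Well-posedness for the dumbbell
model of polymeric fluids, \emph{Comm. Math. Phys.} 248 (2004), 409--427.

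\bibitem{LLZ} F.-H. Lin, C. Liu and P. Zhang, On a micro-macro model for
polymeric fluids near equilibrium, \emph{Comm. Pure Appl. Math.} 60
(2007), 838--866.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in
the calculus of variations. The limit case, Part 1, \emph{Rev. Mat.
Iberoamericana} 1 (1985), 145--201.

\bibitem{LM} P.-L. Lions and N. Masmoudi, Global existence of weak
solutions to some micro-macro models, \emph{C. R. Math. Acad. Sci. Paris}
345 (2007), 15--20.

\bibitem{M11} N. Masmoudi, Global existence of weak solutions to
macroscopic models of polymeric flows, \emph{J. Math. Pures Appl.} 96
(2011), 502--520.

\bibitem{M13} N. Masmoudi, Global existence of weak solutions to the FENE
dumbbell model of polymeric flows, \emph{Invent. Math.} 191 (2013),
427--500.

\bibitem{Ott} H. C. \"Ottinger, \emph{Stochastic Processes in Polymeric
Fluids}, Springer, 1996.

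\bibitem{PW} Y. Polyanskiy and Y. Wu, Wasserstein continuity of entropy
and outer bounds for interference channels, \emph{IEEE Trans. Inform.
Theory} 62 (2016), 3992--4002.

\bibitem{RS} R. Rossi and G. Savar\'e, Gradient flows of non convex
functionals in Hilbert spaces and applications, \emph{ESAIM Control Optim.
Calc. Var.} 12 (2006), 564--614.

\bibitem{Vas} A. Vasseur, Higher derivatives estimate for the 3D
Navier--Stokes equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 27 (2010), 1189--1204.

\bibitem{Wolf} J. Wolf, Existence of weak solutions to the equations of
non-stationary motion of non-Newtonian fluids with shear rate dependent
viscosity, \emph{J. Math. Fluid Mech.} 9 (2007), 104--138.

\bibitem{Yu} C. Yu, Endpoint compactness and finite-energy weak solutions
for the 2D isothermal compressible Navier--Stokes, arXiv:2610.12387.

\end{thebibliography}
\end{document}
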